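# Learning Chaotic Maps with Critical Points under Noise of Unknown Law: Polynomial Rates by Sieve Maximum Likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a deterministic map from a single orbit observed with additive errors. The errors may be large, and nothing is known about their law beyond a zero mean and a bound $\sigma^4$ on the fourth moment. With independent design points this would be an errors-in-variables problem, whose optimal rate is logarithmic even for known Gaussian errors. We show that along a chaotic orbit a sieve maximum likelihood estimator (MLE) converges at a polynomial rate. The map may have critical points and need not be expansive. In dimension one, a Lipschitz derivative, a non-flatness condition and a positive Lyapunov exponent give this rate at all but a vanishing proportion of the visited states. For Collet–Eckmann maps, which include almost every chaotic logistic map, the rate holds uniformly on the attractor. We also prove that the minimax exponent has exact order $1/\log\sigma$, and that no polynomial rate is possible without non-flatness.

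**Keywords:** Chaotic Time Series; Unknown Noise; Non-uniform Expansion; Generative Models; Sieve MLE.

## 1 Introduction

Many time series in physics, ecology and physiology are modeled as a deterministic system seen through a noisy instrument. The object of interest is the map that advances the state, since it governs both prediction and long-run behavior. The review of McGoff, Mukherjee and Pillai (2015) singles out this setting as the one with the least developed statistical theory.

A natural plan is to remove the noise and then fit the map. Lalley (1999) and Lalley and Nobel (2006) showed that denoising succeeds for expansive maps with small bounded errors, but is impossible for many chaotic systems with Gaussian errors. Lalley and Nobel asked whether estimation remains possible when denoising is not, and stressed that the error law is usually unknown. Regressing each observation on the previous one does not look promising: with Gaussian errors in the covariate, nonparametric regression has logarithmic optimal rates (Fan and Truong, 1993).

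Our starting point is the treatment of singular distributions by Kumar, Yang and Lin (2024), which builds on Chae et al. (2023). They add Gaussian noise to the data and fit a Gaussian-convolved generator by sieve maximum likelihood. The entropy of the generators gives a Hellinger rate, and the geometry of the support then separates signal from noise. We apply this scheme to the model

$$x_{t+1}=T(x_t),\qquad Y_t=x_t+\varepsilon_t,\qquad t=0,\dots,n-1, \tag{1}$$

in which $T$, $x_0$ and the law $F$ of the errors are all unknown. A block of states is the output of the generator $x\mapsto(x,Tx,T^2x,\dots)$. The inversion inequality of Kumar, Yang and Lin contains a term proportional to the noise level, so it does not give consistency at fixed noise. We replace it with an inequality that uses the expansion of $T$ and has no such term.

### 1.1 List of contributions

- We prove that a sieve MLE recovers $T$ and the error variance at the rate $n^{-c/\log\sigma}$. The errors may be discrete, skewed or heavy-tailed, and their characteristic function may vanish.
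- Expansion is required only on average along the orbit, so critical points are allowed. We know of no earlier polynomial rate for nonparametric estimation of such maps in (1), even with Gaussian errors, nor of any for large errors of unknown law.
- We show that the order $1/\log\sigma$ of the exponent is optimal. Not knowing the error law therefore changes the exponent by at most a constant factor.
- We show that a positive Lyapunov exponent alone is not enough. If the map may have many nearly flat folds, the risk is at least a negative power of $\log n$.

### 1.2 Other relevant literature

McGoff, Mukherjee, Nobel and Pillai (2015) proved consistency of maximum likelihood for parametrized systems observed with noise. Steinwart and Anghel (2009) proved consistency of forecasting under unknown noise. Kachaiev, Villa and Rosasco (2026) give finite-trajectory bounds for stochastic dynamics whose states are observed. With a known error law, Lacour (2008) estimates hidden transition densities, which do not exist in (1), and Dedecker, Samson and Taupin (2014) treat parametric autoregressions.

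The closest work on unknown errors is by Gassiat, Le Corff and Lehéricy (2020), who proved identifiability and consistency for hidden Markov chains and raised the question of rates. For independent samples, Gassiat, Le Corff and Lehéricy (2022) and Capitao-Miniconi, Gassiat and Lehéricy (2023) obtained logarithmic rates for densities and supports. Our Lemma 4 is their identifiability argument, specialized to deterministic signals.

Comparing long blocks in order to locate a state is an idea of Lalley (1999). Assumption 3 is a finite-time version of the non-uniform expansion and slow recurrence conditions of Alves, Bonatti and Viana (2000). Our likelihood bound follows Wong and Shen (1995), with non-identically distributed observations handled as in Zhang (2009).

## 2 Generative models for noisy orbits

Let $\mathcal X\subset\mathbb R^D$ be compact and convex, with nonempty interior, diameter at most 1, and $0\in\mathcal X$. The main case is $\mathcal X=[0,1]$. Fix $L\ge2$ and $\sigma\ge4$. Let $\mathcal S$ be the class of $C^1$ maps $S:\mathcal X\to\mathcal X$ such that $\|DS\|\le L$ and $DS$ is $L$-Lipschitz. Let $\mathcal N$ be the class of laws on $\mathbb R^D$ with $\mathbb E\varepsilon=0$ and $\mathbb E|\varepsilon|^4\le\sigma^4$.

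**Assumption 1 (Map and errors).** In (1), $T\in\mathcal S$. The errors are i.i.d. with law $F\in\mathcal N$ and are independent of $x_0$.

The number $\sigma$ is only an upper bound, so small errors are included. Until Section 2.3 the initial state is fixed, and no stationarity or mixing is assumed.

### 2.1 Convergence rates of the sieve MLE

Since $F$ need not have a density, we first perturb the data. Put $\widetilde Y_t=Y_t+\epsilon_t$, where the $\epsilon_t$ are independent standard Gaussian vectors. For $n\ge2$ set

$$J=\lceil n^{1/(2D)}\rceil,\qquad \ell=\Big\lceil\frac{\log J}{4(D+2)\log L}\Big\rceil,\qquad n'=n-\ell+1,$$

and form the blocks $\widetilde Y^{(t)}=(\widetilde Y_t,\dots,\widetilde Y_{t+\ell-1})$ for $0\le t<n'$.

Let $\gamma$ be the standard Gaussian density. For $S\in\mathcal S$, a probability $\nu$ on $\mathcal X$, and $F'\in\mathcal N$, define

$$p_{S,\nu,F'}(y)=\int\prod_{j<\ell}(\gamma*F')(y_j-S^jx)\,\nu(dx).$$

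This is the Gaussian convolution of the law produced by the generator $g(x,e)=(S^jx+e_j)_{j<\ell}$, where $x\sim\nu$ and the $e_j\sim F'$ are independent. The average density of the observed blocks is

$$p_*=p_{T,\mu,F},\qquad \mu=\frac1{n'}\sum_{t<n'}\delta_{x_t}.$$

Let $\mathcal S_n\subset\mathcal S$ be $J^{-1}$-dense in the uniform norm; $\mathcal S_n=\mathcal S$ is allowed. The sieve $\mathcal P_n$ consists of the densities $p_{S,\nu,F'}$ for which $S\in\mathcal S_n$ and each of $\nu$ and $F'\in\mathcal N$ is an average of $J$ point masses. Write $\mathcal L(p)=\frac1{n'}\sum_{t<n'}\log p(\widetilde Y^{(t)})$. A *sieve MLE* is a measurable choice $\widehat p=p_{\widehat T,\widehat\nu,\widehat F}\in\mathcal P_n$ with

$$\mathcal L(\widehat p)\ge\sup_{p\in\mathcal P_n}\mathcal L(p)-n^{-1/2}. \tag{2}$$

It requires knowledge of $\mathcal X$, $L$ and $\sigma$ only.

Let $H^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$. Our first lemma passes from generators to densities, as in Lemma 1 of Kumar, Yang and Lin (2024), while keeping track of the growing block length.

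**Lemma 1.** *There is a set $\mathcal P^\circ\subset\mathcal P_n$ with $\log|\mathcal P^\circ|\le C\sqrt n\log n$ such that each $p\in\mathcal P_n$ has a $p^\circ\in\mathcal P^\circ$ satisfying*

$$|\log p(y)-\log p^\circ(y)|\le C\ell J^{-2/3}(1+|y|),\qquad H^2(p,p^\circ)\le C\ell J^{-2/3}.$$

**Theorem 1.** *Under Assumption 1,*

$$\mathbb E H^2(\widehat p,p_*)\le Cn^{-\alpha},\qquad \alpha=\frac1{5D(D+2)},$$

*where $C=C(D,L,\sigma)$.*

The proofs are in Appendices B and C. Neither uses any chaotic property of $T$.

### 2.2 Convergence of the estimated map

Two further assumptions let us turn a Hellinger rate into a rate for $T$.

**Assumption 2 (Non-flatness).** There is an integer $N$ such that, for each $y\in\mathcal X$, some nonempty set $Z(y)\subset\mathcal X$ of at most $N$ points satisfies

$$|Tx-y|\ge L^{-1}\operatorname{dist}(x,Z(y))^N\qquad\text{for all }x\in\mathcal X.$$

**Example 1.** Let $T$ be a $C^2$ interval map whose critical points are nondegenerate. On each of its finitely many intervals of monotonicity, $|Tx-Tz|\ge c|x-z|^2$. Choose from each such interval the point whose image is closest to $y$. These points form a valid $Z(y)$ once $L$ and $N$ are large. The same argument covers critical points of any finite order.

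Let $m(x)$ be the least singular value of $DT(x)$, so that $m=|T'|$ when $D=1$. Fix $\lambda>0$ and $\delta\in(0,1]$. Put

$$\zeta(x)=\log\frac L{m(x)}\,\mathbf 1\{m(x)<\delta\},\qquad \Lambda=\log m-\Gamma\zeta,\qquad \Lambda_k(x)=\frac1k\sum_{j<k}\Lambda(T^jx),$$

where $\Gamma=\Gamma(D,L,N,\lambda)$ is the constant defined in (8). It does not depend on $\delta$.

**Assumption 3 (Expansion on average).** $\Lambda_n(x_0)\ge2\lambda$.

**Remark 1.** The quantity $\Lambda_k$ is a finite-time Lyapunov exponent, with a penalty for close visits to the critical set. If $\log m$ is integrable, the mean penalty tends to zero as $\delta\to0$. Assumption 3 implies $2\lambda\le\log L$.

The inversion rests on a telescoping identity. Along two orbits $(x_j)$ and $(a_j)$ that do not meet,

$$\prod_{j<k}\frac{|Tx_j-Ta_j|}{m(a_j)\,|x_j-a_j|}=\frac{|x_k-a_k|}{|x_0-a_0|\prod_{j<k}m(a_j)}. \tag{3}$$

If the orbit of $a_0$ expands, the right side is exponentially small unless $x_0$ is exponentially close to $a_0$. Each factor on the left depends on a single coordinate $x_j$. We replace it by a low-frequency minorant, which can be deconvolved cheaply. The next lemma provides these minorants for an iterate $T^q$.

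**Lemma 2.** *Suppose that Assumptions 1 and 2 hold, and fix $q\ge1$ and $\eta>0$. There are constants $C_1=C_1(q,L,N)$ and $C_2=C_2(D,q,L,N,\eta,\delta)$ with the following property. Let $a\in\mathcal X$ satisfy $s(a):=\prod_{j<q}m(T^ja)>0$, and put*

$$A(a)=\exp\Big(\eta+C_1\sum_{j<q}\zeta(T^ja)\Big).$$

*Then there is a real-valued finite sum $h_a(x)=\sum_{|\omega|\le1/\sigma}c_\omega e^{i\langle\omega,x\rangle}$ with $h_a(a)=1$, $\sum|c_\omega|\le\sigma^{C_2}A(a)$, and*

$$0\le h_a(x)\le A(a)\min\Big\{1,\frac{|T^qx-T^qa|^2}{s(a)^2|x-a|^2}\Big\},\qquad x\in\mathcal X\setminus\{a\}. \tag{4}$$

Let $\varphi_F$ be the characteristic function of $F$. Define

$$\Delta(F,F')=\sup_{|\omega|\le1}|\varphi_F(\omega)-\varphi_{F'}(\omega)|+\big|\mathbb E_F|\varepsilon|^2-\mathbb E_{F'}|\varepsilon|^2\big|,\qquad \operatorname{bad}(k)=\mu\{\Lambda_k<\lambda\}.$$

**Theorem 2.** *Suppose that Assumptions 1–3 hold. There are constants $C_*=C_*(D,L,N,\lambda,\delta)$ and $C=C(D,L,N,\lambda,\delta,\sigma)$ such that the following is true. Let $S\in\mathcal S$, let $\nu$ be any probability on $\mathcal X$, let $F'\in\mathcal N$, and let $1\le k\le\ell$. If*

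$$H(p_{S,\nu,F'},p_*)\le\sigma^{-C_*k},$$

*then $\Delta(F,F')\le Ce^{-\lambda k/2}$. Moreover,*

$$|S(x_t)-T(x_t)|\le Ce^{-\lambda k/2}$$

*for all $t<n$ outside a set of proportion at most $\operatorname{bad}(k)+Ce^{-\lambda k/2}$.*

Lemma 2 is proved in Appendix D and Theorem 2 in Appendix E. The competing map $S$ need not be chaotic or non-flat.

**Remark 2 (The unknown error law).** Deconvolving with the wrong law perturbs each factor in (3) by about $\Delta$, which spoils its exact zeros. We therefore multiply $q-2$ interleaved copies of (3), written for $T^q$. A wrong orbit is suppressed by every copy, so its total weight is a high power of $\Delta$. Two consecutive coordinates are left unused. They reveal the error law to an accuracy better than $\Delta$, and the argument can be iterated.

Combining the two theorems gives the main result.

**Corollary 1.** *Suppose that Assumptions 1–3 hold. There are $\kappa,c>0$, depending only on $(D,L,N,\lambda,\delta)$, such that the following holds with probability at least $1-Cn^{-\alpha/2}$. With $k_n=\lfloor\kappa\log n/\log\sigma\rfloor$ and $r_n=Cn^{-c/\log\sigma}$,*

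$$\Delta(F,\widehat F)\le r_n,\qquad \frac1n\#\{t<n:|\widehat T(x_t)-T(x_t)|>r_n\}\le\operatorname{bad}(k_n)+r_n.$$

We set $\operatorname{bad}(0)=1$. All three corollaries are proved in Appendix F.

### 2.3 Characterization of the learnable systems

From now on, $x_0$ is drawn from a $T$-invariant probability $\pi$.

#### 2.3.1 Ergodic systems with a positive exponent

**Corollary 2.** *Suppose that Assumptions 1 and 2 hold, that $\pi$ is ergodic, and that $\int\log m\,d\pi>0$. Then there is $c>0$ such that $\Delta(F,\widehat F)=O_P(n^{-c/\log\sigma})$ and*

$$\frac1n\#\{t<n:|\widehat T(x_t)-T(x_t)|>n^{-c/\log\sigma}\}\longrightarrow0\quad\text{in probability}.$$

For an interval map, the integral is the Lyapunov exponent. The measure $\pi$ may be singular and may mix arbitrarily slowly.

#### 2.3.2 Systems with exponential tails

Quantitative ergodic properties give a risk bound and uniform convergence.

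**Assumption 4 (Quantitative chaos).** There are $K\ge1$ and $\beta>0$ such that, for all $k\ge1$:

1. $\pi\{\Lambda_k<2\lambda\}\le Ke^{-\beta k}$;
2. $\operatorname{Var}\big(\sum_{t<k}f(x_t)\big)\le Kk$ for every 1-Lipschitz $f:\mathcal X\to\mathbb R$.

**Corollary 3.** *Under Assumptions 1, 2 and 4,*

$$\mathbb E\int|\widehat T-T|\,d\pi\le Cn^{-c/\log\sigma}.$$

*Here $c>0$ depends only on $(D,L,N,\lambda,\delta,K,\beta)$, and $C$ depends also on $\sigma$. A bound of the same form holds for $\mathbb E\sup_{\operatorname{supp}\pi}|\widehat T-T|$ if*

$$\pi(B(u,r))\ge r^K/K\qquad\text{for all }u\in\operatorname{supp}\pi\text{ and }r\le1. \tag{5}$$

**Lemma 3.** *Let $T$ be a $C^3$ unimodal map of $[0,1]$ with negative Schwarzian derivative, a nondegenerate critical point $z$, and only repelling periodic orbits. Suppose that $|(T^j)'(Tz)|$ grows exponentially (the Collet–Eckmann condition). Then $T$ and its absolutely continuous invariant probability satisfy Assumptions 2 and 4 and condition (5), for suitable constants.*

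The proof is in Appendix G. In the logistic family $Tx=rx(1-x)$, almost every parameter with no attracting cycle is Collet–Eckmann (Avila and Moreira, 2005). These maps are thus learned uniformly on their attractors at a polynomial rate, with no knowledge of the parametric form or of the error law.

### 2.4 Lower bounds

Take $\mathcal X=[0,1]$, $\lambda=1/2$ and any $\delta\in(0,1]$. Let

$$\mathcal R_n=\inf_{\widetilde T}\ \sup_{(T,\pi,F)}\ \mathbb E\int|\widetilde T-T|\,d\pi,$$

where the infimum is over all estimators and the supremum is subject to Assumptions 1, 2 and 4.

**Theorem 3.** *Let $L$, $N$ and $K$ exceed a suitable absolute constant.*

1. *There is an absolute $c'>0$ such that $\mathcal R_n\ge c'n^{-11/\log\sigma}$. This remains true if (5) is imposed.*
2. *Keep the value of $\Gamma$ but drop Assumption 2, and let $\beta$ be small enough. Then the minimax risk is at least $c'(\log n)^{-5}$ for large $n$.*

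*Both bounds hold even when the errors are Gaussian with known variance.*

The proof is in Appendix H. Together with Corollary 3, it gives

$$c'\,n^{-11/\log\sigma}\le\mathcal R_n\le C\,n^{-c/\log\sigma}.$$

## 3 Discussion

For non-flat maps that expand on average, estimation is possible at a polynomial rate, whatever the size and law of the errors. A block of $k$ observations locates a state to precision $e^{-ck}$, while deconvolving the block costs only $\sigma^{Ck}$. The balance between these two quantities gives the order of the minimax exponent.

Several questions remain. We have determined the exponent only up to a constant factor. The multiplicative constant in Theorem 2 comes partly from a compactness argument and is not explicit. All directions must expand on average, so attractors of Hénon type are not covered. Finally, problem (2) is not convex, and we make no claim about its computational cost.

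---

# Supplementary Materials

## A Notation

The Euclidean norm is $|\cdot|$, and $B(a,r)$ is a closed ball. We write KL and TV for the Kullback–Leibler divergence and the total variation distance. The constants $C$, $k_0$, $k_1$ and those in $O(\cdot)$ may depend on all parameters of the assumptions in force. The constants $q,\Gamma,C_1,C_2,C_*$ do not depend on $\sigma$.

We use two standard facts. For jointly defined random vectors $U$ and $U'$, let $p$ and $p'$ be the densities obtained by adding independent standard Gaussian noise. Joint convexity of KL gives

$$H^2(p,p')\le\operatorname{KL}(p\|p')\le\tfrac12\mathbb E|U-U'|^2. \tag{6}$$

For any two densities, the Cauchy–Schwarz inequality gives

$$|\mathbb E_pf-\mathbb E_{p'}f|\le H(p,p')\big(\|f\|_{L^2(p)}+\|f\|_{L^2(p')}\big). \tag{7}$$

## B Proof of Lemma 1

By recording rounded values on a grid, one sees that $\mathcal S_n$ has a uniform $J^{-1}$-net of log-cardinality at most $CJ^D\log J$. The atoms of $\nu$ have norm at most 1, and those of $F'$ have norm at most $\sigma J^{1/4}$. The admissible lists of atoms therefore have a $J^{-1}$-net of log-cardinality at most $CJ\log J$. We take both nets inside the parameter set. They define $\mathcal P^\circ$, which has the stated size because $J^D\le C\sqrt n$.

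Since $L\ge2$, induction gives $|S^ju-S'^ju'|\le L^j(|u-u'|+\|S-S'\|_\infty)$. Also $L^\ell\le LJ^{1/12}$. Regard the generators $g$ and $g^\circ$ of $p$ and $p^\circ$ as functions of the uniformly distributed indices of the atoms. Then

$$\sup|g-g^\circ|\le C\sqrt\ell\,J^{-11/12},\qquad \sup|g|\vee\sup|g^\circ|\le C\sqrt\ell\,J^{1/4}.$$

Now $p(y)=\mathbb E\gamma(y-g)$, and

$$|\log\gamma(y-g)-\log\gamma(y-g^\circ)|\le|g-g^\circ|\,\big(|y|+|g|\vee|g^\circ|\big).$$

This proves the first bound. The second follows from (6). ∎

## C Proof of Theorem 1

**Approximation.** Let $\varepsilon\sim F$ and $r=J^{-1/(2D+4)}$. Partition $\mathbb R^D$ into $O(r^{-2D})$ cubes of side $r$ covering $B(0,1/r)$, and one remaining cell. Realize $\varepsilon$ together with a uniform variable on $[0,1]$, so that each cell corresponds to an interval of values of that variable.

Cut $[0,1]$ into $J$ equal intervals. Those that do not correspond to a single cube have total length at most $Cr^{-2D}/J+\sigma^4r^4\le Cr^4$. Approximate $\varepsilon$ by zero on these intervals, and by the center of the cube on the others. By Cauchy–Schwarz, the mean squared error is at most $Dr^2+\sigma^2(Cr^4)^{1/2}\le CJ^{-1/(D+2)}$.

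The conditional means of $\varepsilon$ on the $J$ intervals do at least as well, and their uniform law $F_0$ belongs to $\mathcal N$ by Jensen's inequality. The same construction turns $\mu$ into a law $\nu_0$ on the convex set $\mathcal X$. Choose $S_0\in\mathcal S_n$ within $J^{-1}$ of $T$, and put $p_0=p_{S_0,\nu_0,F_0}$. By (6),

$$\mathbb E[\mathcal L(p_*)-\mathcal L(p_0)]=\operatorname{KL}(p_*\|p_0)\le C\ell L^{2\ell}J^{-1/(D+2)}\le C\ell J^{-1/(2D+4)}\le Cn^{-\alpha}.$$

**Stochastic error.** For a fixed density $p$, put

$$V_p=\mathcal L(p)-\mathcal L(p_*)+H^2(p,p_*),\qquad \rho_t=\mathbb E\sqrt{(p/p_*)(\widetilde Y^{(t)})}.$$

The average of the $\rho_t$ is $1-H^2(p,p_*)/2$. Blocks whose indices agree modulo $\ell$ are independent. Apply Hölder's inequality over the $\ell$ residue classes, and then the arithmetic–geometric mean inequality:

$$\mathbb E\prod_{t<n'}(p/p_*)(\widetilde Y^{(t)})^{1/(2\ell)}\le\prod_{t<n'}\rho_t^{1/\ell}\le\exp\Big(-\frac{n'H^2(p,p_*)}{2\ell}\Big).$$

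Thus $\mathbb Ee^{n'V_p/(2\ell)}\le1$, and $\mathbb E\max_{p\in\mathcal P^\circ}V_p\le(2\ell/n')\log|\mathcal P^\circ|$.

Let $p^\circ$ correspond to $\widehat p$ in Lemma 1. By (2),

$$H^2(p^\circ,p_*)\le\max_{p\in\mathcal P^\circ}V_p+[\mathcal L(p_*)-\mathcal L(p_0)]+n^{-1/2}+[\mathcal L(\widehat p)-\mathcal L(p^\circ)].$$

The last term has expectation at most $C\ell^{3/2}J^{-2/3}$, because $\mathbb E|\widetilde Y^{(t)}|\le C\sqrt\ell$. Every term on the right therefore has expectation at most $Cn^{-\alpha}$. Lemma 1 and the triangle inequality complete the proof. ∎

## D Proof of Lemma 2

Write $\Phi=T^q$, $M=N^q$, $s=s(a)$ and $L_q=qL^{2q}$. The derivative $D\Phi$ is $L_q$-Lipschitz, and its least singular value at $a$ is at least $s$. Put

$$r=s/L_q\le1,\qquad \varrho(x)=\frac{|\Phi x-\Phi a|}{s|x-a|}.$$

Taylor's formula gives $\varrho(x)\ge1-|x-a|/(2r)$.

Apply Assumption 2 to $\Phi a$, then to each point of $Z(\Phi a)$, and so on, $q$ times in all. This produces a set $Z\subset\mathcal X$ of at most $M$ points such that

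$$|\Phi x-\Phi a|\ge c_q\operatorname{dist}(x,Z)^M,\qquad c_q=c_q(L,N)>0.$$

**Removing the other preimages.** For $\theta\in(0,1]$ define $Q(u)=\theta^{-2}\sum_{i\le D}(2-2\cos\theta u_i)$. If $|u|\le1$, then $|u|^2/2\le Q(u)\le|u|^2$ and $|\nabla Q(u)|\le2$. Let $Z'=\{z\in Z:|z-a|\ge r/2\}$, and set

$$P(x)=\prod_{z\in Z'}\Big(\frac{Q(x-z)}{Q(a-z)}\Big)^M,\qquad h_a(x)=P(x)\,\big(1-Q(x-a)\big)^{p}.$$

The integer $p$ is chosen below. Clearly $h_a(a)=1$ and $0\le h_a\le P$ on $\mathcal X$.

Let $d(x)=\operatorname{dist}(x,Z')$, with $d=1$ if $Z'$ is empty. Each denominator in $P$ is at least $r^2/8$, so $P(x)\le(8/r^2)^{M^2}d(x)^{2M}$. If $|x-a|\le r$, then $\varrho(x)\ge1/2$. If $|x-a|>r$, then $\operatorname{dist}(x,Z)\ge rd(x)/2$, and so $\varrho(x)\ge c_qL^{-q}(rd(x)/2)^M$. In both cases,

$$P\le A_0\min\{1,\varrho^2\},\qquad A_0=C_0r^{-2M^2-2M},$$

where $C_0=C_0(q,L,N)\ge8^{M^2}$.

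**Case 1: $m_*:=\min_{j<q}m(T^ja)<\delta$.** Here $r\ge m_*^q/L_q$ and $\sum_{j<q}\zeta(T^ja)\ge\log(L/m_*)\ge\log2$. Hence $\log A_0\le C_1\sum_{j<q}\zeta(T^ja)$ for some $C_1=C_1(q,L,N)$. This gives (4) for every $p$.

**Case 2: $m_*\ge\delta$.** Now $r\ge\delta^q/L_q$, so $A_0$ and the Lipschitz constant of $P$ are bounded uniformly in $a$ and $\theta$. There is therefore $r_1>0$, independent of $a$ and $\theta$, such that $P\le e^{\eta/2}$ and $\varrho^2\ge e^{-\eta/2}$ on $B(a,r_1)$. This gives (4) on that ball. Choose $p$, again independently of $a$ and $\theta$, with $(1-r_1^2/2)^pA_0\le1$. This gives (4) outside the ball.

**Frequencies.** Take $\theta=1/(\sigma(M^2+p))$. The function $h_a$ has at most $M^2+p$ factors, each with frequencies of norm at most $\theta$. Its frequencies thus have norm at most $1/\sigma$, and

$$\sum|c_\omega|\le A_0(1+4D/\theta^2)^{M^2+p}.$$

In Case 1 we have $A_0\le A(a)$, and in Case 2 the number $A_0$ is bounded. Since $\sigma\ge4$, the right side is at most $\sigma^{C_2}A(a)$. ∎

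## E Proof of Theorem 2

We use Lemma 2 with the following $q$ and $\eta$, and define $\Gamma$ accordingly:

$$q=6+\Big\lceil\frac{8(2D+1)\log L}{\lambda}\Big\rceil,\qquad \eta=\frac\lambda{32},\qquad \Gamma=\frac{32C_1\log L}{\lambda}. \tag{8}$$

Write $p'=p_{S,\nu,F'}$, $H=H(p',p_*)$ and $\Delta=\Delta(F,F')$. Let $G$ and $G'$ be the convolutions of $F$ and $F'$ with the standard Gaussian law.

### E.1 A qualitative starting point

**Lemma 4.** *For each $\epsilon>0$ there is $H_0=H_0(\epsilon,D,L,\sigma)>0$ such that $H\le H_0$ implies $\Delta\le\epsilon$.*

*Proof.* Suppose not, and take a sequence of counterexamples with $H\to0$. Extend the maps to $L$-Lipschitz maps on $B(0,1)$. Along a subsequence the maps converge uniformly and all the laws converge weakly. The fourth-moment bound makes the first two moments of the errors converge as well. We obtain limits $(T,\mu,F)$ and $(S,\nu,F')$ with $\Delta\ge\epsilon$, under which the first two observed coordinates have the same joint law.

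Fix a unit vector $e$. For $t\in\mathbb R^D$ and $z\in\mathbb C$, put

$$\Psi(t,z)=\int e^{i\langle t,x\rangle+iz\langle e,Tx\rangle}\mu(dx),$$

and define $\Psi'$ in the same way from $(S,\nu)$. For real $z$,

$$\Psi(t,z)\varphi_G(t)\varphi_G(ze)=\Psi'(t,z)\varphi_{G'}(t)\varphi_{G'}(ze). \tag{9}$$

Eliminating the error factors near the origin gives

$$\Psi(t,z)\,\Psi'(0,z)\,\Psi'(t,0)=\Psi'(t,z)\,\Psi(0,z)\,\Psi(t,0).$$

For small $t$, this identity extends analytically to all complex $z$.

Fix $z_0\in\mathbb C$. The function $\Psi(\cdot,z_0)$ is the Fourier transform of the nonzero, compactly supported measure $e^{iz_0\langle e,Tx\rangle}\mu(dx)$. It is therefore analytic and not identically zero, and the same holds for $\Psi'(\cdot,z_0)$. Choose a small $t$ at which neither vanishes. The identity then shows that $\Psi(0,\cdot)$ and $\Psi'(0,\cdot)$ vanish to the same order at $z_0$.

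These two functions are entire of exponential type and equal 1 at the origin. By Hadamard's factorization theorem, their ratio is $e^{cz}$. Their derivatives at the origin agree, by (9) and because the errors are centered. Hence $c=0$. Their zeros are isolated, so (9) with $t=0$ gives $\varphi_G(ze)=\varphi_{G'}(ze)$ for all real $z$. As $e$ was arbitrary, $F=F'$, a contradiction. ∎

### E.2 A self-improving bound

Call a point $a$ *$k$-good* if

$$\Lambda_k(a)\ge\lambda\qquad\text{and}\qquad \mu\big(B(a,L^{-2k})\big)\ge L^{-(2D+1)k}.$$

**Lemma 5.** *There are $C_*$, $k_0$ and $C$ such that the following holds for $k_0\le k\le\ell$. If $a$ is $k$-good, $H\le\sigma^{-C_*k}$ and $\Delta\le e^{-\lambda k/4}$, then*

$$\Delta+|S(b)-T(b)|\le Ce^{-\lambda k/2},\qquad\text{where } b=T^{q-2}a.$$

*Proof.* Put $\xi=e^{-\lambda k/2}$, $B=\sigma^{C_2}$ and $a_j=T^ja$. We take $k_0\ge2q$ and enlarge it as needed. Since $\Lambda_k(a)\ge\lambda$ and $m\le L$,

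$$\prod_{j<k}m(a_j)\ge e^{\lambda k},\qquad \Gamma\sum_{j<k}\zeta(a_j)\le k\log L.$$

For $0\le i\le q-3$, let $I_i=\{j\ge0:j\equiv i\ (\mathrm{mod}\ q),\ j+q\le k\}$, and let $I$ be the union of these sets. The coordinates $q-2$ and $q-1$ are not in $I$. For $j\in I$, write $h_j=h_{a_j}$ and $A_j=A(a_j)\ge1$.

For a fixed $i$, the intervals $[j,j+q)$ with $j\in I_i$ are disjoint, and they cover all but at most $2q$ integers of $[0,k)$. By (8),

$$\prod_{j\in I_i}A_j\le e^{\lambda k/16},\qquad \prod_{j\in I_i}s(a_j)\ge L^{-2q}e^{\lambda k}. \tag{10}$$

**Step 1: a weight with nonnegative conditional mean under both models.** If $h_j=\sum c_\omega e^{i\langle\omega,\cdot\rangle}$, define the real-valued functions

$$W_j(y)=\sum_\omega\frac{c_\omega e^{i\langle\omega,y\rangle}}{\varphi_G(\omega)}+2BA_j\Delta,\qquad W(y_0,\dots,y_{\ell-1})=\prod_{j\in I}W_j(y_j).$$

For $|\omega|\le1/\sigma$ we have $|\varphi_F(\omega)|\ge1-\sigma^2|\omega|^2/2\ge1/2$. It follows that $|\varphi_G(\omega)|\ge1/3$ and $|\varphi_{G'}(\omega)/\varphi_G(\omega)-1|\le2\Delta$. Let $E\sim G$ and $E'\sim G'$. For $x\in\mathcal X$,

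$$\mathbb EW_j(x+E)=h_j(x)+2BA_j\Delta,\qquad \mathbb EW_j(x+E')\ge h_j(x)\ge0.$$

Under $p_*$, the conditional mean of $W$ given the initial state $x$ is therefore

$$w(x)=\prod_{j\in I}\big(h_j(T^jx)+2BA_j\Delta\big).$$

Under $p'$, it is some function $w'(x)\ge0$. Since $\Delta\le1$, we also have $\|W\|_\infty\le(5B)^ke^{q\lambda k/16}$.

**Step 2: concentration under the true model.** Suppose that $|T^{q-2}x-b|>\xi$. Then $|T^ix-a_i|>L^{-q}\xi$ for every $i\le q-3$. Multiply (4) over $j\in I_i$. The ratios telescope, and (10) gives

$$\prod_{j\in I_i}\frac{h_j(T^jx)}{A_j}\le\Big(|T^ix-a_i|\prod_{j\in I_i}s(a_j)\Big)^{-2}\le L^{6q}e^{-\lambda k}.$$

If the two orbits merge along the way, the factor at which they first do so is zero, and the bound still holds.

Each ratio $h_j/A_j$ lies in $[0,1]$. Expanding the product, we get for $k\ge k_0$

$$\prod_{j\in I_i}\big(h_j(T^jx)+2BA_j\Delta\big)\le e^{\lambda k/16}\Big(L^{6q}e^{-\lambda k}+(1+2B\Delta)^k-1\Big)\le e^{-\lambda k/8}.$$

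The last inequality uses $\Delta\le e^{-\lambda k/4}$. Multiplying over the $q-2$ classes and using (8) yields

$$w(x)\le e^{-(q-2)\lambda k/8}\le\xi L^{-(2D+1)k}\qquad\text{whenever }|T^{q-2}x-b|>\xi.$$

Next, $h_j$ is $BA_j$-Lipschitz and $A_j\le L^{k/2}$. For $x\in B(a,L^{-2k})$ this gives $h_j(T^jx)\ge1-BL^{-k/2}$, so $w(x)\ge1/2$ when $k\ge k_0$. Because $a$ is $k$-good,

$$M:=\int w\,d\mu\ge\tfrac12L^{-(2D+1)k}.$$

The probability measure $w\,d\mu/M$ therefore gives mass at most $2\xi$ to the set $\{|T^{q-2}x-b|>\xi\}$. It follows that

$$\frac1M\int\big(|T^{q-2}x-b|+|T^{q-1}x-Tb|\big)\,w\,d\mu\le C\xi. \tag{11}$$

**Step 3: transfer to the competing model.** Choose $C_*$ so that $H\le\sigma^{-C_*k}$ implies $2\|W\|_\infty H\le M\xi$. This can be done independently of $\sigma$, since $B=\sigma^{C_2}$ and $\sigma\ge4$. By (7), the number $M'=\int w'd\nu$ satisfies $|M'-M|\le M\xi$. Draw $X$ from the probability measure $w'd\nu/M'$, and put

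$$U=S^{q-2}X-b,\qquad V=S^{q-1}X-Tb.$$

Let $f(u,v)$ be one of the functions

$$u_i,\quad v_i,\quad u_iv_j,\quad |u|^2,\quad |v|^2,\quad |u|^2|v|^2,\quad e^{i\langle\omega,u\rangle}\ \ (|\omega|\le1).$$

By the fourth-moment bound and the independence of the errors, $f(y_{q-2}-b,\,y_{q-1}-Tb)$ has $L^2$ norm at most $C$ under both models. Apply (7) to its product with $W$, recalling that $W$ does not involve these two coordinates.

Let $E_0,E_1\sim G$ and $E_0',E_1'\sim G'$ be independent of each other and of $X$. The function $(u,v)\mapsto\mathbb Ef(u+E_0,v+E_1)$ is $C$-Lipschitz for $|u|,|v|\le1$. Dividing by $M$ and using (11), we obtain

$$\mathbb Ef(U+E_0',V+E_1')=\mathbb Ef(E_0,E_1)+O(\xi). \tag{12}$$

Write $\tau=\mathbb E|E_0|^2$, $\tau'=\mathbb E|E_0'|^2$ and $d=\tau-\tau'$, so that $|d|\le\Delta$. Since the errors are centered, (12) gives

$$\mathbb EU,\ \mathbb EV,\ \mathbb EUV^\top=O(\xi),\qquad \mathbb E|U|^2,\ \mathbb E|V|^2=d+O(\xi).$$

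It also gives $\mathbb E(|U|^2+\tau')(|V|^2+\tau')=\tau^2+O(\xi)$, and hence $\mathbb E|U|^2|V|^2=d^2+O(\xi)$.

**Step 4: using the graph of $S$.** In these moments $U$ and $V$ behave like independent variables. Yet $V$ is a smooth function of $U$:

$$V=(Sb-Tb)+DS(b)U+R,\qquad |R|\le\tfrac L2|U|^2. \tag{13}$$

Take the inner product with $V$, and then expectations. This gives

$$\mathbb E|V|^2\le C\xi+\tfrac L2\mathbb E|V||U|^2\le C\xi+\tfrac12\mathbb E|U|^2+\tfrac{L^2}8\mathbb E|U|^2|V|^2.$$

Thus $d\le C\xi+d/2+L^2d^2/8$. For $k\ge k_0$ we have $|d|\le\Delta\le2/L^2$, so $d\le C\xi$. Also $d\ge-C\xi$, because $\mathbb E|U|^2\ge0$. Hence $|d|+\mathbb E|U|^2\le C\xi$.

It follows that $\mathbb Ee^{i\langle\omega,U\rangle}=1+O(\xi)$ for $|\omega|\le1$. Then (12) gives $|\varphi_G(\omega)-\varphi_{G'}(\omega)|\le C\xi$, and so $\Delta\le C\xi$. Finally, taking expectations in (13) gives $|Sb-Tb|\le C\xi$. ∎

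### E.3 Completion of the proof

Partition $\mathcal X$ into at most $C_DL^{2Dj}$ cells of diameter at most $L^{-2j}$. A point that fails the mass condition for being $j$-good lies in a cell of mass less than $L^{-(2D+1)j}$. Therefore

$$\mu\{a\text{ is not }j\text{-good}\}\le\operatorname{bad}(j)+C_DL^{-j}. \tag{14}$$

The function $\log L-\Lambda$ is nonnegative. By Assumption 3, its sum along the orbit is at most $n(\log L-2\lambda)$. For $j\le\ell$ and large $n$, Markov's inequality gives

$$\operatorname{bad}(j)\le\frac n{n'}\cdot\frac{\log L-2\lambda}{\log L-\lambda}\le1-\frac\lambda{2\log L}.$$

Enlarge $k_0$ so that $C_DL^{-k_0}<\lambda/(2\log L)$. Then a $j$-good point exists whenever $k_0\le j\le\ell$. Enlarge it further so that the constant of Lemma 5 satisfies $Ce^{-\lambda j/2}\le e^{-\lambda(j+1)/4}$ for all $j\ge k_0$.

By Lemma 4, there is $k_1\ge k_0$ such that $H\le\sigma^{-C_*k_1}$ implies $\Delta\le e^{-\lambda k_0/4}$. We also take $k_1$ large enough that $\ell\ge k_1$ forces $n$ to be as large as required above. For $k<k_1$ the theorem holds by increasing $C$.

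Let $k\ge k_1$, and apply Lemma 5 successively at $j=k_0,k_0+1,\dots,k$. Each application supplies the hypothesis on $\Delta$ for the next. At the last one we obtain $\Delta\le Ce^{-\lambda k/2}$. We also obtain the required bound at $x_{t+q-2}$ for every $t<n'$ such that $x_t$ is $k$-good.

By (14), the remaining times have proportion at most $\operatorname{bad}(k)+C_DL^{-k}+\ell/n$. Since $\ell/n\le CL^{-\ell}$ and $L^{-k}\le e^{-\lambda k/2}$, the proof is complete. ∎

## F Proofs of Corollaries 1–3

**Corollary 1.** By Theorem 1 and Markov's inequality, $H(\widehat p,p_*)\le n^{-\alpha/4}$ outside an event of probability at most $Cn^{-\alpha/2}$. Take

$$\kappa=\min\Big\{\frac\alpha{4C_*},\ \frac1{8D(D+2)\log L}\Big\}.$$

Then $k_n\le\ell$ and $n^{-\alpha/4}\le\sigma^{-C_*k_n}$. Theorem 2 gives the claim with $c=\lambda\kappa/2$. The case $k_n=0$ is covered by increasing $C$. ∎

**Corollary 2.** The function $\log m$ is bounded above and has positive integral, so it is integrable. Put $\lambda=\frac13\int\log m\,d\pi$, which fixes $\Gamma$. By dominated convergence, some $\delta>0$ satisfies $\int\Lambda\,d\pi>2\lambda$.

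By the ergodic theorem, Assumption 3 then holds with probability tending to one. By invariance, $\mathbb E\operatorname{bad}(k_n)=\pi\{\Lambda_{k_n}<\lambda\}$, which tends to zero. Apply Corollary 1 conditionally on $x_0$, and halve $c$ to absorb the constant. ∎

**Corollary 3.** Assumption 3 fails with probability at most $Ke^{-\beta n}$, and $\mathbb E\operatorname{bad}(k_n)\le Ke^{-\beta k_n}$. The function $f=|\widehat T-T|$ is $2L$-Lipschitz and bounded by 1. Corollary 1 gives $\mathbb E\,n^{-1}\sum_{t<n}f(x_t)\le Cn^{-c/\log\sigma}$, after decreasing $c$.

Take a partition of unity on $\mathcal X$ with $O(r^{-D})$ members, each $O(1/r)$-Lipschitz and supported on a set of diameter $O(r)$. Uniformly up to $O(r)$, the function $f$ is a combination of these members with coefficients in $[0,1]$. Applying Assumption 4(2) to each member gives

$$\mathbb E\Big|\frac1n\sum_{t<n}f(x_t)-\int f\,d\pi\Big|\le C\big(r+r^{-D-1}n^{-1/2}\big).$$

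The choice $r=n^{-1/(2D+4)}$ proves the first claim.

Let $s=\sup_{\operatorname{supp}\pi}f$. Under (5), $\int f\,d\pi\ge\frac s{2K}\big(\frac s{4L}\big)^K$. Jensen's inequality proves the second claim. ∎

## G Proof of Lemma 3

Example 1 gives Assumption 2. We use three known facts about the maps in the lemma.

- There is an ergodic absolutely continuous invariant probability $\pi$. Its support is a finite union of intervals, on which its density is bounded away from zero (Keller, 1990; Keller and Nowicki, 1992).
- On each of finitely many cyclically permuted components, an iterate of $T$ has exponential decay of correlations for observables of bounded variation (Keller and Nowicki, 1992).
- There is an interval carrying a full-branch induced Markov map $T^R$ with $|(T^R)'|\ge\vartheta>1$, bounded distortion and $\operatorname{Leb}\{R>j\}\le Ce^{-cj}$. The measure $\pi$ is the projection of the absolutely continuous invariant probability on the associated tower (Bruin, Luzzatto and van Strien, 2003).

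The first fact gives (5), and the second gives Assumption 4(2). It remains to prove Assumption 4(1).

Lift the orbit to the tower. The time interval $[0,k)$ meets at most $k$ excursions, of lengths $R_0,R_1,\dots$. The length $R_0$ has an exponential tail. By bounded distortion, each later $R_i$ has a uniformly exponential tail given the earlier ones. By Chernoff's bound, for every $\epsilon>0$ there is $R_\epsilon$ such that

$$\mathbb P\Big(\sum_{i<k}R_i\mathbf 1\{R_i>R_\epsilon\}>\epsilon k\Big)\le C_\epsilon e^{-c_\epsilon k}. \tag{15}$$

Put $R'=R_{1/4}$ and $\lambda=\log\vartheta/(6R')$, which fixes $\Gamma$. Next let $\epsilon=\lambda/(2(1+\Gamma)\log L)$, $R''=R'\vee R_\epsilon$ and $\delta=L^{-R''}$. We work outside the two events in (15) corresponding to $1/4$ and to $\epsilon$.

Along a complete excursion of length $R$, the nonnegative terms $\log(L/m)$ sum to at most $R\log L$. This has two consequences. Any part of the excursion contributes at least $-(1+\Gamma)R\log L$ to $k\Lambda_k$. If $R\le R''$, then $\zeta$ vanishes along it, and the complete excursion contributes at least $\log\vartheta$.

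For $k\ge8R'$, the interval $[0,k)$ contains at least $k/(2R')$ complete excursions of length at most $R'$. At most two excursions are incomplete. Hence $k\Lambda_k\ge3\lambda k-\lambda k/2-O(1)$, which is at least $2\lambda k$ for large $k$. Increasing $K$ covers the remaining values of $k$. ∎

## H Proof of Theorem 3

Let $I=[1/16,15/16]$ and $f_d(u)=(u+d)/9$. In each part we construct two systems $(T_\pm,\pi_\pm)$ whose data laws are within $1/2$ in total variation. If both $\pi_\pm$ dominate a measure $\varpi$, Le Cam's two-point argument bounds the risk below by

$$\tfrac14\int|T_+-T_-|\,d\varpi. \tag{16}$$

### H.1 Proof of part 1

**Construction.** Fix a $C^2$ self-map $T_0$ of $[0,1]$ with nondegenerate critical points that equals $f_d^{-1}$ on $f_d(I)$ for $d\in\{1,3,5,7\}$. Let $a_t\in\{0,1\}$ and $b_t\in\{-1,1\}$ be independent fair bits. For an integer $k\ge1$, put

$$u_t=\sum_{j\ge0}(4a_{t+j}+b_{t+j}+2)\,9^{-j-1},\qquad \chi_t=a_t\prod_{j=1}^k(1-a_{t+j})\,b_{t+j}.$$

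Then $u_{t+1}=T_0u_t$. The value $\chi_t$ is determined by the first $k+1$ digits of $u_t$, and the convex hulls of distinct cylinders of that depth are at least $9^{-k-1}$ apart. So $\chi_t=\chi(u_t)$ for a $C^2$ function $\chi$ that is locally constant near the Cantor set, vanishes near 0 and 1, and satisfies $|\chi^{(j)}|\le C9^{jk}$ for $j\le2$.

Let $\epsilon=c\,81^{-k}$ with a small absolute $c$, and define

$$\psi_\pm=\mathrm{id}\pm\epsilon\chi,\qquad T_\pm=\psi_\pm\circ T_0\circ\psi_\pm^{-1}.$$

The sequence $u_t\pm\epsilon\chi_t$ is a stationary orbit of $T_\pm$. Let $\pi_\pm$ be its marginal law, and take Gaussian errors with standard deviation $\sigma_0=\sigma/2$.

**The assumptions.** The maps $\psi_\pm$ and their inverses have bounded $C^2$ norms. Together with Example 1, this gives Assumptions 1 and 2 with absolute constants. Along the orbit $T_\pm'=9$, so $\Lambda=\log9>2\lambda$. Changing the digit at time $s\ge t$ moves the state at time $t$ by $O(9^{t-s})$, so the Efron–Stein inequality gives Assumption 4(2). A cylinder of depth $j$ has mass $4^{-j}$ and diameter $O(9^{-j})$, which gives (5).

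**Indistinguishability.** Consider an experiment that reveals all the $a_t$, the values $\pm\chi_t$ for $t<n$, and each $b_t$ independently with probability $p=\operatorname{TV}(\mathsf N(1,\sigma_0^2),\mathsf N(-1,\sigma_0^2))\le1/\sigma_0$.

The data can be simulated from this experiment without knowing the sign. The two normal laws share a component of mass $1-p$, so we can generate each $b_t$ plus independent $\mathsf N(0,\sigma_0^2)$ noise. Apply the filter with coefficients $9^{-j-1}$. Its operator norm is at most $1/8$, so the filtered noise can be completed to white noise of variance $\sigma_0^2$ by adding an independent Gaussian vector. Finally, add the known terms.

Except with probability $n\sigma_0^{-k}$, every window $\{t+1,\dots,t+k\}$ with $t<n$ contains an unrevealed bit. The windows belonging to nonzero values of $\chi_t$ are disjoint. On this event, given the $a_t$ and the revealed bits, the nonzero $\chi_t$ are independent fair signs. Their law is unchanged by a global change of sign. The total variation distance is thus at most $n\sigma_0^{-k}$, which is at most $1/2$ for

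$$k=\Big\lceil\frac{\log(2n)}{\log\sigma_0}\Big\rceil\le2+\frac{2\log n}{\log\sigma}.$$

**Separation.** The event $\{\chi_1\ne0\}$ has probability $2^{-k-1}$ and forces $\chi_0=0$. On it, both systems start at $u_0$, and $|T_+u_0-T_-u_0|=2\epsilon$. By (16), the risk is at least a constant times $162^{-k}$, which is at least $c'n^{-11/\log\sigma}$. ∎

### H.2 Proof of part 2

We hide many folds by moment matching, a standard device for Gaussian mixtures; see Wu and Yang (2020).

**Construction.** Let $M=\lceil\log n\rceil$ be large and let $w=1/(20M^2)$. Choose the integer $h$ with $9^{-h}\le w^2<9^{1-h}$. For $0\le i\le M$, put

$$z_i=\tfrac56+\tfrac1{20}\cos(\pi i/M),\qquad g_i(u)=z_i+wu.$$

The intervals $g_i(I)\subset I$ are at least $w$ apart. Define

$$T_\pm=f_d^{-1}\ \text{ on }f_d(I)\ \ (d=1,3,5),\qquad T_\pm=f_1^h\circ f_{4\pm(-1)^i}\circ g_i^{-1}\ \text{ on }g_i(I).$$

On the intervals $g_i(I)$, the values are within $w^2$ of $1/8$ and the slope lies in $[w/81,w]$. Cubic interpolation across the gaps between them therefore has a bounded second derivative. The other gaps have length bounded below. So $T_\pm$ extend to members of $\mathcal S$ for an absolute $L$.

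Let $\alpha_i=1/M$ for $0<i<M$, and $\alpha_0=\alpha_M=1/(2M)$. Draw independent letters, equal to $g_i$ with probability $\alpha_i/M$, and otherwise uniform on $\{f_1,f_3,f_5\}$. Call the letters $g_i$ *special*. The infinite composition of the letters defines a random point, whose law $\varpi_0$ does not depend on the sign.

The map $T_\pm$ removes an ordinary letter in one step and a special letter in $h+2$ steps. Let $\pi_\pm$ be the corresponding stationary law, obtained by size-biasing the first letter and choosing a uniform phase within it. Since $h=O(\log M)$, we have $\pi_\pm\ge\varpi_0/2$. Take standard Gaussian errors.

**The assumptions.** We have $\Lambda=\log9$ except at the first step of a special letter, where $\Lambda\ge\log9-C\log M$. The number $N_k$ of such steps in $[0,k)$ satisfies $\mathbb EM^{N_k/2}\le(1+M^{-1/2})^k$. For large $M$, Markov's inequality gives

$$\pi_\pm\{\Lambda_k<1\}\le e^{-k/(2C)}(1+M^{-1/2})^k\le e^{-k/(4C)}.$$

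Now let $f$ be 1-Lipschitz. Resampling one letter changes $\sum_{t<k}f(x_t)$ by $O(1)$, or by $O(h)$ if the old or the new letter is special. The same holds for the first letter together with its phase. Letters beyond the $k$th have geometrically decreasing influence. Since $h^3/M$ is bounded, the Efron–Stein inequality gives Assumption 4(2).

**Indistinguishability.** Discrete orthogonality of cosines gives $\sum_i(-1)^i\alpha_iP(z_i)=0$ for every polynomial $P$ of degree less than $M$. Even and odd indices thus have equal total weight, and the two conditional laws of the node $z_i$ share their moments of order less than $M$.

Condition on the phase, the ordinary letters, the positions of the special letters, and the digit $4\pm(-1)^i$ of each special letter. This information has the same law under both signs. Given it, the nodes are independent, with opposite parities under the two signs, and the orbit is the same affine function of the nodes.

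Each node enters this function through a vector $v\in\mathbb R^n$ with $|v|\le2$, because its influence contracts by a factor of at least 9 across each earlier letter. For the $j$th letter with $j>n$, we have $|v|\le2\cdot9^{n-j}$. By Taylor's formula and the bound $\|\gamma^{(M)}\|_1\le\sqrt{M!}$, changing the parity of one node changes the data law by at most $(|v|/20)^M$ in total variation. Summing over the nodes gives a distance of at most $(n+2)10^{-M}\le1/2$.

**Separation.** On $\bigcup_ig_i(I)$, a set of $\varpi_0$-mass $1/M$, we have $|T_+-T_-|=2\cdot9^{-h-1}\ge cM^{-4}$. By (16), the risk is at least $c'M^{-5}$. ∎
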